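\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gS}{\mathfrak S}
\newcommand{\sM}{\mathscr M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
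\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Orbifold motives and moduli spaces of sheaves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Tian and Vial identified the Chow motives of the Hilbert schemes and of the generalized Kummer varieties of an abelian surface $A$ with orbifold motives, as algebra objects. We extend these isomorphisms to moduli spaces of sheaves of arbitrary rank, about which the hyperK\"ahler resolution conjecture makes no prediction. Case (A): the motive of a moduli space of dimension $2n+4\geq 8$ of stable twisted sheaves on $A$, for a primitive Mukai vector and a generic polarization, is isomorphic as an algebra to the orbifold motive of $[A^{n+1}/\gS_{n+1}]\times\hat A$. Case (B): for untwisted sheaves and even $n$, under a coprimality condition which holds for instance when the rank is prime to $n+1$, the whole motive of the Albanese fibre is isomorphic as an algebra to the orbifold motive of $[A_0^{n+1}/\gS_{n+1}]$. This includes the part of the motive that tautological classes do not generate. For odd $n$, one component of the product remains undetermined. As an application, we prove the Beauville--Voisin conjecture for the Albanese fibres of all the moduli spaces of Case (A).
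\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: orbifold motives without a resolution}
Let $A$ be a complex abelian surface, let $n\geq2$ and put $N=n+1$. Write $A_0^N$ for the kernel of the sum $A^N\to A$. Fu, Tian and Vial \cite[Theorems 1.4 and 1.5]{FTV} proved that there are isomorphisms of algebra objects in the category of rational Chow motives
\begin{equation}\label{eq:FTV}
\h(A^{[N]})\simeq\h_{orb,dt}([A^N/\gS_N]),\qquad
\h(K_n(A))\simeq\h_{orb,dt}([A_0^N/\gS_N]).
\end{equation}
The right-hand sides are the orbifold motives with discrete torsion of \cite[\S\S2--3]{FTV}. They are made of motives of partial diagonals, and their product is given by restriction, push-forward and a sign. Thus \eqref{eq:FTV} computes two Chow rings in terms of those of the powers of $A$.

The isomorphisms \eqref{eq:FTV} are instances of the motivic hyperK\"ahler resolution conjecture. But the varieties in them are also moduli spaces of sheaves of rank one. In higher rank there is no Hilbert--Chow morphism, so neither that conjecture nor the correspondences of \cite{FTV} are available. In the spirit of \cite{FV21}, one still expects the following.

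\begin{conj}\label{conj}
Let $K$ be a projective hyperK\"ahler variety of $\mathrm{Kum}^n$-type such that $H^2(K,\Q)$ is Hodge isometric to $H^2(K_n(A),\Q)$. Then $\h(K)\simeq\h_{orb,dt}([A_0^N/\gS_N])$ as algebra objects.
\end{conj}

The automorphisms of such a $K$ acting trivially on $H^2$ and $H^3$ form a group $\Gamma\simeq(\Z/N)^4$, which deforms with $K$ \cite{HT}. For $K_n(A)$ it is the group $A[N]$ of translations. We have
\[
\h(K)=\bigoplus_{d\mid N}\h_d(K),
\]
where $\Gamma$ acts on $\h_d(K)$ through characters of order $d$. In particular $\h_1(K)=\h(K)^\Gamma$.

Let $\alpha$ be a Brauer class on $A$ and let $v$ be a primitive $\alpha$-twisted Mukai vector with $v^2=2N$. Let $M$ be the moduli space of stable objects of class $v$, for a generic polarization or a generic Bridgeland stability condition. Let $K$ be a fibre of its Albanese map; it is of $\mathrm{Kum}^n$-type. For $\alpha=0$ and $v=(1,0,-N)$ we have $M=A^{[N]}\times\hat A$ and $K=K_n(A)$.

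\begin{thm}[Case (A)]\label{thm:A}
For all $\alpha$ and $v$ there are isomorphisms of algebra objects
\[
\h(M)\simeq\h_{orb,dt}([A^N/\gS_N])\otimes\h(\hat A),\qquad
\h(K)^\Gamma\simeq\h_{orb,dt}([A_0^N/\gS_N])^{A[N]}.
\]
\end{thm}

The summands $\h_d(K)$ with $d>1$ receive no class from a universal family. They are the subject of our principal result.

\begin{thm}[Case (B)]\label{thm:B}
Assume that $\alpha=0$ and that $(v,w)$ is prime to $N$ for some Mukai vector $w$.
\begin{enumerate}
\item[(i)] If $n$ is even, there is an isomorphism of algebra objects
\[
\h(K)\simeq\h_{orb,dt}([A_0^N/\gS_N]).
\]
In particular $\CH^*(K)\simeq\CH^*_{orb,dt}([A_0^N/\gS_N])$ as graded $\Q$-algebras.
\item[(ii)] For every $n$ there is an isomorphism between these motives, equivariant for some identification $\Gamma\simeq A[N]$, which respects all components $\h_a\otimes\h_b\to\h_c$ of the product except possibly $\h_2\otimes\h_2\to\h_2$.
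\end{enumerate}
\end{thm}

The hypothesis holds if the rank of $v$ is prime to $N$. It also holds if $v$ satisfies the usual numerical criterion for the existence of a universal sheaf. For example, let $\NS(A)=\Z H$ with $H^2=2$, and let $v=(2,H,-2)$, so that $n=4$. All the numbers $(v,w)$ are even. Hence $K$ is not birational to a generalized Kummer variety (compare \cite[\S4]{Y01}), and yet (i) applies.

\subsection{Consequences}
For the invariant part we obtain the exact range of validity of the orbifold description.

\begin{cor}\label{cor:iff}
Let $K$ be any projective variety of $\mathrm{Kum}^n$-type. The algebra objects $\h(K)^\Gamma$ and $\h_{orb,dt}([A_0^N/\gS_N])^{A[N]}$ are isomorphic if and only if $H^2(K,\Q)$ and $H^2(K_n(A),\Q)$ are Hodge isometric.
\end{cor}

\begin{cor}\label{cor:BV}
Let $M$ and $K$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item[(i)] The Beauville--Voisin conjecture holds for $K$: the subalgebra of $\CH^*(K)$ generated by divisors and Chern classes injects into cohomology.
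\item[(ii)] $M$ has a multiplicative Chow--K\"unneth decomposition. So does $K$ under the hypotheses of Theorem \ref{thm:B}(i).
\end{enumerate}
\end{cor}

\subsection{Related work and remaining cases}
The closest earlier result is \eqref{eq:FTV}, which we use as an input. B\"ulles \cite{Bu}, building on Markman \cite{Ma}, showed that $\h(M)$ is a direct summand of a sum of twisted motives of powers of $A$. Corollary \ref{cor:BV}(i) for $K_n(A)$ is due to Fu \cite{Fu}, and its birational invariance to Rie\ss\ \cite{Ri}. Zero-cycles on the varieties $K$ are studied in \cite{CLZ,MPP}. The homological motives of all varieties of $\mathrm{Kum}^n$-type are described by Floccari--Fu \cite{FF} and Wen--Wen \cite{WW}. For moduli spaces of sheaves on a K3 surface, Maulik--Shen--Yin \cite{MSY} obtain multiplicative isomorphisms of homological motives, and lift them to Chow motives under a Franchetta hypothesis.

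We do not prove Conjecture \ref{conj} in full. Two points are left open: the summands $\h_d(K)$ with $d>1$ when the hypothesis of Theorem \ref{thm:B} fails, and the component $\h_2\otimes\h_2\to\h_2$ when $n$ is odd.

\medskip
\noindent\textbf{Convention and notation.}
We work over $\C$. Chow groups, motives and cohomology have rational coefficients. The functor $\h$ is contravariant, $H$ applied to a motive is its Betti realization, and $\mu_X$ is the product of $\h(X)$. Formulas written with elements are identities of correspondences: they hold after taking the product with any smooth projective variety.

\section{Distinguished morphisms and $\ft$-modules}

\subsection{Standard motives}
Let $\sM$ be the category of Chow motives isomorphic to a direct summand of a finite sum of motives $\h(B)(i)$, where $B$ is an abelian variety isogenous to a power of $A$. We call such a summand \emph{standard} if its projector is symmetrically distinguished in the sense of O'Sullivan \cite{OS}. A morphism between standard motives is \emph{distinguished} if it is symmetrically distinguished. This is the formalism of \cite{FV19}.

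\begin{thm}\label{thm:std}
\begin{enumerate}
\item[(i)] Standard motives and distinguished morphisms form a rigid tensor category, on which the Hodge realization is fully faithful. In particular this category is semisimple, and every morphism $g$ between standard motives has a unique distinguished lift $g_0$ with $H(g_0)=H(g)$.
\item[(ii)] A morphism in $\sM$ is invertible if its realization is. Hence every object of $\sM$ is isomorphic to a standard one, and a morphism which is injective on cohomology has a left inverse.
\item[(iii)] If $\fn\in\sM$ and the Hodge structure $H(\fn)$ is effective, then $\fn$ is a direct summand of $\h(Z)$ for some smooth projective $Z$. In particular $\Hom(\one,\fn)$ injects into cohomology, and $\Hom(\fn,\one(j))=0$ for $j>0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite{OS}, every numerical class on an abelian variety has a unique symmetrically distinguished representative. These representatives are stable under products, and under pull-back and push-forward by homomorphisms. Hodge classes on powers of $A$ are algebraic \cite{MZ}, and numerical and homological equivalence agree on them. This gives (i). Part (ii) follows from Kimura's nilpotence theorem \cite{Ki}.

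For (iii) we may assume that $\fn$ is a summand of $\h^k(A^l)(i)$ with $i>0$. We use the strong form of the generalized Hodge conjecture for powers of abelian surfaces, proved in \cite[\S3]{Vi} on the basis of work of Abdulali. It says that a Hodge substructure of $H^k(A^l)$ of coniveau at least $i$ is the image of a cohomological projector given by a cycle supported on $Z'\times A^l$, with $Z'$ closed of codimension $i$. If $Z$ resolves $Z'$, we get morphisms $\fn\to\h(Z)\to\fn$ whose composite is the identity in cohomology. Now apply (ii).
\end{proof}

\subsection{The transcendental motive}
Let $\ft\subset\h^2(A)$ be the standard summand whose realization is the transcendental cohomology of $A$. Let $\varpi$ generate $H^{2,0}(\ft)$. For a morphism $\tau:\ft\to\h(Z)$ and a point $z\in Z$, we write $\tau(z):\ft\to\one$ for the restriction to $z$.

\begin{lemma}\label{lem:point}
Let $Z$ be smooth, projective and connected. If $\tau(z)=0$ for all $z$ in a dense open subset of $Z$, then $\tau=0$.
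\end{lemma}

\begin{proof}
By Bloch--Srinivas \cite{BS}, the cycle $\tau\in\CH^2(A\times Z)$ is supported on $A\times D$ for a divisor $D$. So $\tau$ factors through a morphism $\ft\to\h(\tilde D)(-1)$, where $\tilde D$ resolves $D$. This morphism is given by a divisor class on $A\times\tilde D$. Such a class is a sum of classes pulled back from the factors and of a pull-back of the Poincar\'e class. Each of these vanishes on $\ft$.
\end{proof}

A \emph{symplectic pair} is a connected smooth projective variety $X$ with a morphism $\tau_X:\ft\to\h(X)$ such that the $2$-form $\tau_X(\varpi)$ is everywhere non-degenerate.

\subsection{Rigidity}
The use of the symplectic form as a Lefschetz operator is classical, see \cite{LL}. We use it here to recognize distinguished morphisms.

\begin{defi}
A \emph{$\ft$-module} is an object $\fn\in\sM$ with a morphism $L:\ft\otimes\fn\to\fn$ such that
\[
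\varpi^p:H^{-p,q}(\fn)\to H^{p,q}(\fn)
\]
is bijective for all $p\geq0$ and all $q$. Morphisms of $\ft$-modules commute with $L$. A $\ft$-module is \emph{linear} if it is isomorphic to one for which $\fn$ is standard and $L$ is distinguished.
\end{defi}

The condition on $\varpi$ says that it is the raising operator of an $\mathfrak{sl}_2$-action with weight $p$. So $\ft$-modules have tensor products, with operator $L\otimes1+1\otimes L$, and duals, with operator $-L^\vee$.

Let $X$ be a symplectic pair of dimension $2x$ with $\h(X)\in\sM$. Multiplication by $\tau_X$ makes $\fn_X:=\h(X)(x)$ a $\ft$-module, because $\tau_X(\varpi)^p:\Omega^{x-p}_X\to\Omega^{x+p}_X$ is an isomorphism.

\begin{prop}\label{prop:rigid}
\begin{enumerate}
\item[(i)] A homologically trivial morphism of $\ft$-modules is zero.
\item[(ii)] Every morphism between linear $\ft$-modules is distinguished.
\item[(iii)] Let $g:\fn\to\fn'$ be a morphism of $\ft$-modules which is injective on cohomology. If $\fn'$ is linear, so is $\fn$.
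\end{enumerate}
\end{prop}

\begin{proof}
(i) By duality it suffices to treat a morphism $z:\one\to\fn$, where $L$ acts by zero on $\one$. View $L$ as a morphism $\fn\to\ft^\vee\otimes\fn$, so that $Lz=0$. Write $\fn=\fn_1\oplus\fn_2$ with $H(\fn_1)=\ker H(L)$, and write $z=z_1+z_2$ accordingly.

The Hodge structure $H(\fn_1)$ is killed by $\varpi$, so it has no component of type $(p,q)$ with $p<0$. It is therefore effective, and $z_1=0$ by Theorem \ref{thm:std}(iii). The restriction of $L$ to $\fn_2$ has a left inverse by Theorem \ref{thm:std}(ii). Hence $z_2=0$.

(ii) The distinguished lift $g_0$ of a morphism $g$ commutes with $L$, since this can be checked in cohomology. Apply (i) to $g-g_0$.

(iii) Let $\mathfrak i\subset\fn'$ be the standard subobject whose realization is the image of $H(g)$. By Theorem \ref{thm:std}(i) it is stable under $L$, and $\mathfrak i$ and $\fn'/\mathfrak i$ are linear $\ft$-modules. The composite $\fn\to\fn'/\mathfrak i$ vanishes by (i). So $g$ is a morphism $\fn\to\mathfrak i$, and it is invertible by Theorem \ref{thm:std}(ii).
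\end{proof}

We call a symplectic pair $X$ \emph{linear} if $\h(X)\in\sM$ and $\fn_X$ is linear. By (ii), the identification of $\h(X)$ with a standard motive is then unique up to a distinguished isomorphism. Poincar\'e duality is an isomorphism of $\ft$-modules between $\fn_X^\vee$ and the module of $(X,-\tau_X)$, so it is distinguished too. We can thus speak of distinguished cycles on products of linear pairs. They are stable under exterior product, transposition and composition of correspondences.

\begin{defi}
A symplectic pair $X$ is \emph{good} if it is linear and if $\mu_X$ and the Chern classes of $X$ are distinguished.
\end{defi}

Equivalently, $\h(X)$ can be identified with a standard motive so that $\mu_X$, $\tau_X$ and the Chern classes are distinguished. This is condition $(\star)$ of \cite{FV19}, with a condition on $\tau_X$ added.

By Proposition \ref{prop:rigid}(ii), automorphisms of a linear pair that preserve $\tau_X$ are distinguished. Hence the quotient of a good pair by a finite group acting freely and preserving $\tau_X$ is good.

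\section{Descent along a coisotropic subvariety}\label{sec:descent}

Let $X$ and $Y$ be symplectic pairs. Let $\bar U$ be a connected smooth projective variety with a morphism $\tau_U:\ft\to\h(\bar U)$, and let $U\subset\bar U$ be a dense open subset. We consider morphisms
\[
X\times U\xleftarrow{\ \pi\ }P\xrightarrow{\ i\ }Y
\]
satisfying the following conditions for some $c\geq2$ and $k\geq1$.
\begin{enumerate}
\item[(D1)] $\pi$ is smooth and projective with fibres $(\mathbf P^{c-1})^k$, and $i$ is a locally closed embedding.
\item[(D2)] $\dim Y=\dim X+\dim U+2k(c-1)$.
\item[(D3)] $\tau_Y(i(p))=\tau_X(x)+\tau_U(z)$ whenever $\pi(p)=(x,z)$.
\end{enumerate}
For $z\in U$, let $\pi_z:P_z\to X$ and $i_z:P_z\to Y$ be the restrictions over $X\times\{z\}$. Define
\[
\rho_z:\h(Y)\to\h(X),\qquad
\rho_z(y)=c^{-k}\,\pi_{z*}\bigl(i_z^*y\cdot c_{top}(T_\pi)\bigr).
\]
We have $\rho_z(1)=1$, and $H(\rho_z)$ does not depend on $z$. Note that nothing is assumed about the motives of $X$ and $\bar U$.

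\begin{prop}\label{prop:descent}
Assume that $Y$ is good.
\begin{enumerate}
\item[(i)] After adding to $\tau_X$ a constant, that is, a morphism $\ft\to\one$, the pair $X$ is linear.
\item[(ii)] There is a zero-cycle $\sum n_z[z]$ of degree one on $U$ such that $\rho:=\sum n_z\rho_z$, $\rho^{(2)}:=\sum n_z\,\rho_z\otimes\rho_z$ and $\mu_X\circ(\rho\otimes\id)$ are distinguished.
\item[(iii)] Let $\mathfrak s\subset\h(X)$ be the standard subobject whose realization is the subalgebra generated by the image of $H(\rho_z)$. Then the product $\mathfrak s\otimes\h(X)\to\h(X)$ is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth projective compactification $\bar P$ of $P$ to which $\pi$ and $i$ extend, as $\bar\pi:\bar P\to X\times\bar U$ and $\bar\imath:\bar P\to Y$. By (D1), $P$ is closed in both $\bar\pi^{-1}(X\times U)$ and $\bar\imath^{-1}(i(P))$. Being dense, it equals both. Put $e=\bar\imath_*\bar\pi^*$ and $f=\bar\pi_*\bar\imath^*$. By (D3) and Lemma \ref{lem:point},
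\begin{equation}\label{eq:tau}
\bar\imath^*\tau_Y=\bar\pi^*(\tau_X+\tau_U).
\end{equation}

By (D2), $P$ has codimension $k(c-1)$ in $Y$. So the kernel of $i^*\tau_Y(\varpi)$ has rank at most $k(c-1)$. By \eqref{eq:tau} it contains $T_\pi$, hence equals $T_\pi$. It follows that the normal bundle of $P$ is $T_\pi^\vee$, and that $\tau_U(\varpi)$ is non-degenerate on $U$.

For $z\in U$, a cycle $e(a\times[z])$ is supported on $P_z$. Over a neighbourhood of $P_z$ in $Y$, the map $\bar\imath$ is the closed embedding $i$. The self-intersection formula therefore gives
\begin{equation}\label{eq:excess}
f\bigl(y\cdot e(a\times[z])\bigr)=(-1)^{k(c-1)}c^k\,\bigl(\rho_z(y)\cdot a\bigr)\times[z].
\end{equation}
Taking $y=1$ shows that $\h(X)$ is a direct summand of a twist of $\h(Y)$. Thus $\h(X)\in\sM$.

\smallskip
\emph{Proof of (i).} Consider the morphism of internal endomorphism objects
\[
\Theta:\uEnd(\fn_X)\to\uEnd(\fn_Y),\qquad \phi\mapsto e\circ(\phi\otimes\id)\circ f.
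\]
The Tate twists match by (D2). By \eqref{eq:tau}, the morphisms $e$ and $f$ intertwine the multiplications by $\tau_Y$ and by $\tau_X+\tau_U$. Multiplication by $\tau_U$ commutes with $\phi\otimes\id$. So $\Theta$ is a morphism of $\ft$-modules. It is injective on cohomology, since \eqref{eq:excess} gives
\[
f\,\Theta(\phi)\,e\,(a\times[z])=c^{2k}\phi(a)\times[z].
\]
By Proposition \ref{prop:rigid}, the module $\mathfrak e:=\uEnd(\fn_X)$ is linear. Its composition law is a morphism of $\ft$-modules, hence distinguished.

Let $\lambda:\ft\to\mathfrak e$ be the multiplication by $\tau_X$, and let $\lambda_0$ be its distinguished lift. The operator $L$ of $\mathfrak e$ is the commutator $[\lambda,-]$. It is distinguished, so it equals $[\lambda_0,-]$. Thus $\nu=\lambda-\lambda_0$ is central.

Fix a point $x_0\in X$. Since $\nu$ commutes with the endomorphisms $b\mapsto b(x_0)\,a$, evaluation at $b=1$ gives $\nu(a)=\nu(1)(x_0)\,a$. So $\nu$ is the multiplication by a constant $\kappa:\ft\to\one$. Replace $\tau_X$ by $\tau_X-\kappa$ and $\tau_U$ by $\tau_U+\kappa$. This preserves (D3), and now $\lambda$ is distinguished.

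Let $p:\one\to\mathfrak e$ be the distinguished lift of the K\"unneth projector onto $H^0(X)$. It is idempotent, and $p\,\h(X)\simeq\one$ by Theorem \ref{thm:std}(ii). The image of right multiplication by $p$ is then a standard summand of $\mathfrak e$ isomorphic to $\h(X)$. On it, multiplication by $\tau_X$ is left multiplication by $\lambda$, which is distinguished. This proves (i).

\smallskip
\emph{Proof of (ii).} The pair $W=(X\times Y,\tau_Y-\tau_X)$ is linear. Let $j:\bar P\to W$ and $q:\bar P\to\bar U$ be the natural maps, and put $\epsilon=j_*q^*$. As a cycle on $W\times W$ we have $\Theta=\epsilon\circ{}^t\epsilon$. This cycle is distinguished by Proposition \ref{prop:rigid}(ii).

Choose a distinguished cycle $w$ on $W$ of codimension $\dim P_z$ with $\deg(w\cdot P_z)=1$. The lift of a multiple of a power of an ample class will do. Then ${}^t\epsilon(w)=[\bar U]$. Hence $j_*[\bar P]=\Theta(w)$ is distinguished.

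Put $d=\dim U$. The product map $H(\ft)^{\otimes d}\to H^{2d}(\bar U)$ is onto, because $\tau_U(\varpi)$ is generically non-degenerate. So there is a distinguished $\omega:\one(-d)\to\ft^{\otimes d}$ such that $\tau_U^d\circ\omega$ is a zero-cycle of degree one. Move this cycle to a cycle $\sum n_z[z]$ supported on $U$. We have $j^*\tau_W=q^*\tau_U$ by \eqref{eq:tau}, so
\[
\sum n_z[P_z\times P_z]=(\tau_W^d\circ\omega)\cdot\Theta ,
\]
where the multiplication is on one factor $W$. The right-hand side is distinguished, because $W$ is linear. Applying this correspondence to $w$, we find that $\sum n_z[P_z]$ is distinguished too.

Finally, push \eqref{eq:excess} forward to $X$. Viewing $j_*[\bar P]$ and $[P_z]$ as correspondences between $X$ and $Y$, we get
\[
\rho_z(y)\cdot a=\pm c^{-k}\,(j_*[\bar P])^*\bigl(y\cdot[P_z]_*a\bigr).
\]
As $\mu_Y$ and the unit of $\h(X)$ are distinguished, (ii) follows.

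\smallskip
\emph{Proof of (iii).} Define $g_l:\h(Y)^{\otimes l}\to\h(X)$ by $y_1\otimes\dots\otimes y_l\mapsto\rho(y_1)\cdots\rho(y_l)$. By (ii) and associativity, $g_l$ and $\mu_X\circ(g_l\otimes\id)$ are distinguished. For large $l$ the image of $g_l$ is $\mathfrak s$. Compose with a distinguished section $\mathfrak s\to\h(Y)^{\otimes l}$.
\end{proof}

\section{Moduli spaces and steps of the proofs}\label{sec:moduli}

\subsection{A recap of moduli of twisted sheaves}
Every Brauer class on $A$ is represented, for some $m$, by a $\mu_m$-gerbe whose class is the reduction of an integral class orthogonal to $\NS(A)$. Fix such a gerbe, with $m=1$ if $\alpha=0$. Twisted sheaves are sheaves of weight one on it. They have Chern characters in $\CH^*(A)$.

Their classes $(r,\xi,s)$ in cohomology satisfy $\xi\in\frac1m\NS(A)$. They generate an even lattice $\Lambda$ for the Mukai pairing $\xi\xi'-rs'-r's$. In rank zero, $\xi$ and $s$ are integral. For an ample class $H$ and $t>0$, let $\sigma_t$ be Bridgeland's stability condition with central charge
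\[
Z_t(r,\xi,s)=-s+\tfrac12rt^2H^2+\sqrt{-1}\,t\,\xi H .
\]
The kernel of $Z_t$ in $\Lambda\otimes\mathbf R$ is negative definite, and the class of a stable object has non-negative square.

We use the following facts. For (M1)--(M3) see \cite{Y01,Y06,Y09,MYY,Y16}, and also the appendix of \cite{DMMN} for the twisted setting. Here $v=(r,\xi,s)$ is primitive with $v^2=2N\geq6$, and $M=M_\sigma(v)$ for a generic $\sigma$.

\begin{enumerate}
\item[(M1)] $M$ is a connected smooth projective symplectic variety of dimension $v^2+2$, deformation equivalent to $A^{[N]}\times\hat A$. Its Albanese variety is isogenous to $A\times\hat A$. A twisted universal family $\cE$ induces a Hodge isometry $v^\perp\simeq H^2(K)$, where $v^\perp\subset H^{ev}(A)$.
\item[(M2)] $M$ is isomorphic to a moduli space of Gieseker stable twisted sheaves of positive rank on a surface isogenous to $A$. Its birational class does not depend on $\sigma$ and is unchanged by Fourier--Mukai transforms.
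\item[(M3)] Let $\xi H>0$. If $r\geq0$ and $t\gg0$, the $\sigma_t$-semistable objects of class $v$ are the Gieseker semistable sheaves. For $r>0$, one bound on $t$ serves for all twists of $v$ by positive multiples of $H$, because the walls are bounded \cite{Mac}. If $\alpha=0$, $s>0$ and $t\ll1$, they are the objects whose Fourier--Mukai transform is, up to shift, dual to a Gieseker semistable sheaf of rank $s$ on $\hat A$.
\item[(M4)] The K\"unneth components of $\ch(\cE)$ generate the algebra $H^*(M)$ \cite{Ma,Bu}.
\end{enumerate}

Put $J=\mathrm{Aut}^0(M)$. The kernel of the isogeny $J\to\Alb(M)$ acts on $K$, and this action deforms with $M$. So by (M1) this kernel is $\Gamma$, and $M=(K\times J)/\Gamma$. Torsion translations act trivially on $\h(J)$ \cite[Lemma 6.7]{FTV}. Therefore
\begin{equation}\label{eq:split}
\h(M)=\h(K)^\Gamma\otimes\h(J)\quad\text{as algebra objects.}
\end{equation}

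Let $\tau_M$ be the restriction of the correspondence $\ch_2(\cE)$ to $\ft$. The form $\tau_M(\varpi)$ is a non-zero multiple of Mukai's symplectic form. So $M$ and its connected finite \'etale covers are symplectic pairs. The value $\tau_M(E)$ depends only on $\ch(E)\in\CH^*(A)$, and it is additive in exact triangles.

\subsection{Four lemmas}

\begin{lemma}\label{lem:bir}
Let $f:K\dashrightarrow K'$ be a birational map of projective varieties of $\mathrm{Kum}^n$-type. There is a $\Gamma$-equivariant isomorphism of algebra objects $\h(K')\to\h(K)$ which preserves Chern classes and is given by the graph of $f$ over a dense open subset of $K$.

Consequently, the goodness of $M$, and that of $K\times J$, are invariant under birational maps of moduli spaces which preserve the value of $\tau$ at general points.
\end{lemma}

\begin{proof}
The first assertion is Rie\ss's construction \cite[\S\S2--4]{Ri}. The isomorphism is the specialization of an isomorphism between the generic fibres of deformations of $K$ and $K'$ over a curve. It may be chosen to extend $f$ \cite[Theorem 2.5]{Hu}. The group $\Gamma$ extends to both families after a base change, and it is intrinsic on each fibre. So the specialization is equivariant.

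A birational map of moduli spaces is an isomorphism in codimension one. It thus identifies the groups $J$ and the Albanese maps, and lifts to a map $f\times\id_J$. The resulting isomorphism of motives preserves $\tau$ by Lemma \ref{lem:point}. Now use \eqref{eq:split}.
\end{proof}

The next lemma is a variant of Yoshioka's description of the walls along which every object is destabilized \cite{Y16}.

\begin{lemma}\label{lem:ray}
Let $w=(r,\xi,s)$ be primitive, with $w^2\geq6$ and
\begin{equation}\label{eq:ineq}
0<m\,\xi H\leq w^2/2 .
\end{equation}
For every $t>0$ and every generic $\sigma$ close to $\sigma_t$, a general object of $M_\sigma(w)$ is $\sigma_t$-stable. Any two of these moduli spaces, as $t$ and $\sigma$ vary, have a dense open set of objects in common.
\end{lemma}

\begin{proof}
Suppose that a general object is strictly $\sigma_t$-semistable. On a generically finite cover of an open subset of $M_\sigma(w)$, its Jordan--H\"older factors form families, of classes $w_1,\dots,w_l$ with $l\geq2$. Mukai's form is the sum of the forms of these families, and the $i$-th of them has rank at most $w_i^2+2$. So $w^2+2\leq\sum(w_i^2+2)$, that is,
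\[
\sum_{i<j}(w_i,w_j)\leq l-1 .
\]

The $w_i$ lie in the closed positive cone of the hyperbolic space $Z_t^{-1}(\mathbf R\,Z_t(w))$. Hence $(w_i,w_j)\geq1$ unless $w_i$ and $w_j$ are isotropic and proportional. Since $w^2>0$, the graph with $(w_i,w_j)$ edges between $i$ and $j$ is connected. By the inequality it is a tree.

Some leaf $w_i$ is isotropic. Indeed, for $l\geq3$ two leaves are not adjacent. For $l=2$, the Hodge index inequality gives $w_1^2w_2^2\leq1$, and the lattice is even. For this leaf we have $(w,w_i)=1$. So $w-\frac{w^2}2w_i$ is a non-zero isotropic vector of the same cone, and its central charge has positive imaginary part. This gives $\xi H>w^2/(2m)$, contradicting \eqref{eq:ineq}.

The last assertion follows, since stability is open and the ray $t>0$ is connected.
\end{proof}

\begin{lemma}\label{lem:gen}
In the situation of \S\ref{sec:descent}, let $X$ and $Y$ be moduli spaces of classes $v$ and $v'=v+ku$, with universal families $\cE$ and $\cE'$. Assume that $c=(u,v)$, that $(u,v')\neq0$, and the following.
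\begin{enumerate}
\item[(a)] $P_z$ is the fibre product over $X$ of the bundles of lines, or of hyperplanes, in twisted vector bundles $V_1,\dots,V_k$ with $\ch(V_l)=(u,\ch\cE)$ in cohomology.
\item[(b)] Let $\zeta_l$ be the first Chern class of the tautological sub or quotient line bundle. Then, for some $\lambda\in H^2(P_z)$,
\[
i_z^*\ch(\cE')=e^\lambda\Bigl(\ch(\cE)+\sum_le^{\zeta_l}u\Bigr).
\]
\end{enumerate}
Then the image of $H(\rho_z)$ generates the algebra $H^*(X)$.
\end{lemma}

\begin{proof}
Put $\theta=c^{-k}\pi_{z*}(-\cdot c_{top}(T_\pi))$. This map is $H^*(X)$-linear and preserves degrees. By the projective bundle formula it sends $\prod_l\zeta_l^{a_l}$ to $\prod_lb_{a_l}$, where $b_a=a!\,\ch_a(V_1)/c$. We must show that $H(\rho_z)=\theta\circ i_z^*$ is onto modulo products of classes of positive degree. We write $\equiv$ for equality modulo such products.

An ample class $D$ on $Y$ restricts to $\sum\gamma_l\zeta_l$ plus a class from $X$, where the numbers $\gamma_l$ are non-zero and have the same sign. For $a\geq2$ we get $\rho_z(D^a)\equiv(\sum\gamma_l^a)\,b_a$. So $b_a$ is reached.

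Let $x$ be a K\"unneth component of $\ch(\cE)$ of degree $j>0$, and let $x'$ be the corresponding component of $\ch(\cE')$. By (b), $\rho_z(x')\equiv x$ if $j$ is odd. If $j\geq4$ is even, the same holds up to a multiple of $b_{j/2}$. By (M4), only degree two remains.

For $\gamma\in H^{ev}(A)$ let $x(\gamma)$ be the part of degree two of $(\gamma,\ch\cE)$, and define $x'(\gamma)$ likewise. Then $b_1=x(u)/c$. For $\gamma\in v'^\perp$ the term in $\lambda$ vanishes, and
\[
\rho_z(x'(\gamma))=x\Bigl(\gamma+\frac{k(u,\gamma)}c\,u\Bigr).
\]
The argument on the right defines a linear map $v'^\perp\to v^\perp$. It is injective since $u\notin v'^\perp$, hence bijective. Finally, $x(v^\perp)$ spans $H^2(X)/\bigwedge^2H^1(X)$ by (M1) and \eqref{eq:split}.
\end{proof}

The last lemma is a known consequence of the work of Verbitsky and Looijenga--Lunts \cite{Ve,LL}.

\begin{lemma}\label{lem:coh}
Let $K$ and $K'$ be of $\mathrm{Kum}^n$-type, with $H^2(K)$ and $H^2(K')$ Hodge isometric. There is an isomorphism $H^*(K)\simeq H^*(K')$ of algebras and of Hodge structures, equivariant for some identification of the groups $\Gamma$. This applies to the Albanese fibre $K$ of $M$ and $K'=K_n(A)$.
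\end{lemma}

\begin{proof}
Identify the two algebras, with their $\Gamma$-actions, by parallel transport. The Hodge isometry becomes an element $g\in\mathrm O(H^2)(\Q)$. As $b_2=7$, we may change its sign so that $\det g=1$.

By \cite{Ve,LL}, the group $\mathrm{Spin}(H^2)$ acts on $H^*$ by algebra automorphisms commuting with $\Gamma$, and $-1$ acts on $H^j$ by $(-1)^j$. Moreover the operator $p-q$ of each of the two Hodge structures lies in its complex Lie algebra. Letting a scalar $a$ act on $H^j$ by $a^j$ extends the action to $\mathrm{GSpin}(H^2)$. Lift $g$ to $\mathrm{GSpin}(H^2)(\Q)$. The lift conjugates one operator $p-q$ into the other, so it is the required isomorphism.

For the last assertion, use (M1) and apply Witt's theorem to $v$ and $(1,0,-N)$ in the algebraic part of $H^{ev}(A)$.
\end{proof}

\subsection{The input from rank one}
We use the results of \cite{FTV} in the following form. By \eqref{eq:FTV},
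\begin{equation}\label{eq:sectors}
\h(K_n(A))\simeq\Bigl(\bigoplus_{g\in\gS_N}\h\bigl((A_0^N)^g\bigr)(-\mathrm{age}(g))\Bigr)^{\gS_N},
\end{equation}
where $\mathrm{age}(g)$ is $N$ minus the number of cycles of $g$. The components of the fixed loci are torsion translates of abelian varieties, so the right-hand side is a standard motive. The product and the Chern classes are distinguished \cite[Proposition 6.12 and proof of Proposition 7.13]{FTV}, and so is the action of $A[N]$. The summand $g=\id$ is the pull-back of $\h(A_0^N/\gS_N)$.

\begin{prop}\label{prop:base}
Let $\alpha=0$. Let $w=(r,\xi,1)$, with $r\geq0$, satisfy the hypotheses of Lemma \ref{lem:ray}. Let $M$ be one of the moduli spaces of that lemma, for instance the Gieseker moduli space. Then $M$ is good, and so is its pull-back by any isogeny onto $\Alb(M)$.
\end{prop}

\begin{proof}
Each of these varieties is a free quotient of $K\times J'$ for some isogeny $J'\to J$, and $\h(J')=\h(J)$. So it suffices to treat $K\times J$. By Lemmas \ref{lem:bir} and \ref{lem:ray} we may take $t\ll1$.

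Put $N'=w^2/2$. By (M3), $K\times J=K_{N'-1}(\hat A)\times\hat A\times A$. A point $(Z,a,\eta)$ corresponds to the object whose dual Fourier--Mukai transform is $I_{Z+a}\otimes L\otimes\eta$, for a fixed symmetric line bundle $L$. This sheaf has Chern character $e^{c_1(L)+c_1(\eta)}-[Z+a]$. Duality and the Fourier transform are given by symmetrically distinguished correspondences. By Lemma \ref{lem:point}, $\tau$ therefore comes from an invariant symmetrically distinguished cycle on $A\times\hat A_0^{N'}\times\hat A\times A$. So $\tau$ is distinguished for \eqref{eq:sectors}, as are the product and the Chern classes.
\end{proof}

\subsection{Steps of the proofs}
Both theorems are proved in three steps.

\smallskip\noindent\textbf{Step (i).} We find a good variety $Y$, a moduli space or a cover of one, of much larger dimension than $M$.

\smallskip\noindent\textbf{Step (ii).} We construct a diagram as in \S\ref{sec:descent} and apply Proposition \ref{prop:descent}. In Case (A), $X=M$ and $P$ is a space of extensions. In Case (B), $X=K\times J$ and $P$ is a space of modifications at points. Both constructions are classical: see \cite{BM,Y16} for the first and \cite{Bar} for the second.

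\smallskip\noindent\textbf{Step (iii).} A distinguished product is determined by its realization, so the isomorphism of Lemma \ref{lem:coh} lifts to Chow motives.

\section{Case (A): moduli spaces of twisted sheaves}

\subsection{Step (i) -- Sheaves of dimension one}

\begin{prop}\label{prop:twist}
Let $v'=(0,lH,1)$ with $l\gg0$. For every $t>0$ and every generic $\sigma$ close to $\sigma_t$, the moduli space $M_\sigma(v')$ of twisted objects is good.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:bir} and \ref{lem:ray} and (M3), it suffices to treat the Gieseker moduli space $Y_\alpha$. Its untwisted analogue $Y_0$ is good by Proposition \ref{prop:base}. We compare them by viewing $Y_\alpha$ as a Tate--Shafarevich twist of $Y_0$, as is done for K3 surfaces in \cite{HM}.

Let $\mathcal C\to B$ be the family of all curves on $A$ with numerical class $lH$. Both moduli spaces map to $B$ by the Fitting support. The smooth group space $\mathcal P=\Pic^0_{\mathcal C/B}$ has connected fibres and acts on both. Put $G=\mathcal P[m]$.

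The class of our gerbe has degree zero on every irreducible curve in $A$. By proper base change, its pull-back to $\mathcal C$ is therefore trivial \'etale locally on $B$. A trivialization is a twisted line bundle with trivial $m$-th power. Tensoring by it preserves rational Chern characters and stability, and identifies $Y_0$ with $Y_\alpha$ locally over $B$. Two such identifications differ by a section of $G$. Hence
\[
[Y_0/G]\simeq[Y_\alpha/G],
\]
and points of $Y_0$ and $Y_\alpha$ with the same image in this stack have the same value of $\tau$.

We claim that for $Y=Y_0$ or $Y_\alpha$, the \'etale map $Y\to[Y/G]$ induces an isomorphism in Voevodsky's category of motives with rational coefficients. The motive of a smooth stack is the homotopy colimit of the motives of the \v Cech nerve of an atlas. So we may check the claim after pulling back to each term $S$ of the \v Cech nerve of $Y\to[Y/\mathcal P]$. There the map becomes $[m]:\mathcal P_S\to\mathcal P_S$.

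By \cite{AHP}, the relative motive of a smooth commutative group scheme with connected fibres is a finite direct sum of summands on which $[m]$ acts by powers of $m$. So $[m]$ acts invertibly on it. The same holds for $\mathcal P_S$ by localization, since $\mathcal P$ is a scheme over the strata of a stratification of $B$. This proves the claim.

We obtain an isomorphism between the motives of $Y_0$ and $Y_\alpha$. It comes from morphisms of stacks, so it respects diagonals. These morphisms are \'etale, so it respects Chern classes. Chow motives embed fully faithfully in Voevodsky's category, so we have an isomorphism of algebra objects $\h(Y_0)\simeq\h(Y_\alpha)$. It preserves $\tau$ at every point, hence preserves $\tau$ by Lemma \ref{lem:point}.
\end{proof}

\subsection{Step (ii) -- Spaces of extensions}

\begin{prop}\label{prop:Mgood}
After adding a constant to $\tau_M$, every moduli space $M$ as in Theorem \ref{thm:A} is good.
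\end{prop}

\begin{proof}
Replacing $A$ by an isogenous surface changes neither $\sM$ nor the distinguished morphisms. So by (M2) we may assume that $M$ parametrizes Gieseker stable sheaves of class $v=(r,\xi,s)$, with $r>0$, for a primitive generic polarization $H$. We take $\tau_M$ from this description.

Twist $v$ by a large multiple of $H$. Then $\xi H>0$, and $t_\infty:=\sqrt{2s/(rH^2)}$ is as large as we wish. By (M3), $M$ is the moduli space of $\sigma_t$-stable objects for all $t$ close to $t_\infty$.

Put $v'=(0,lH,1)$ and $u=v'-v$. A prime $p$ dividing $u$ in $\Lambda$ divides $r$. For each such $p$, at most one residue of $l$ modulo $p$ makes $u$ divisible by $p$, because $(0,H,0)\notin p\Lambda$. So $u$ is primitive for infinitely many $l$. For large such $l$, both $u$ and $v'$ satisfy the hypotheses of Lemma \ref{lem:ray}, and we have $c:=(u,v)\geq2$ and $(u,v')>0$. The three vectors $v,u,v'$ have the same phase for $\sigma_t$ when
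\[
\tfrac12rt^2H^2=s-\frac{\xi H}{lH^2}.
\]
For large $l$ this $t$ is close to $t_\infty$. Fix such $l$ and $t$. Choose a generic $\sigma$ close to $\sigma_t$ for which $v$ has smaller phase than $u$.

Put $X=M$, $Y=M_\sigma(v')$ and $\bar U=M_\sigma(u)$. Let $U\subset\bar U$ be the locus of $\sigma_t$-stable objects; it is dense by Lemma \ref{lem:ray}. For $E\in X$ and $F\in U$ we have $\Hom(E,F)=\Hom(F,E)=0$, so $\dim\Ext^1(F,E)=c$. Let $\pi:P\to X\times U$ be the $\mathbf P^{c-1}$-bundle of non-split extensions
\[
0\to E\to E'\to F\to0 .
\]
Among $\sigma_t$-semistable objects of this phase, $E$ is the only proper non-zero subobject of $E'$. So $E'$ is $\sigma$-stable (compare \cite[Lemma 9.3]{BM}), and we get a morphism $i:P\to Y$.

To see that $i$ is a locally closed embedding, let $P^+$ be the projective scheme of triples $(E,E',[\phi])$ with $E\in X$, $E'\in Y$ and $0\neq\phi\in\Hom(E,E')$. Then $P$ is the open subscheme where the cokernel of $\phi$ is $\sigma_t$-stable. By uniqueness of the subobject, $i$ is injective, and its image is disjoint from the image of $P^+\setminus P$. So $i$ is proper over the complement of the latter. It is unramified because $\Hom(E,F)=0$.

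This proves (D1), with $k=1$. Condition (D2) is the identity $v'^2+2=(v^2+2)+(u^2+2)+2(c-1)$. Condition (D3) is the additivity of $\tau$. The variety $Y$ is good by Proposition \ref{prop:twist}. For $z=F$, Lemma \ref{lem:gen} applies with the bundle $V=\Ext^1(F,\cE)$. By Proposition \ref{prop:descent}, $X$ is linear after a shift of $\tau_X$, and $\mu_X$ is distinguished.

It remains to treat the Chern classes. The normal bundle of $P$ is $T_\pi^\vee$, so on $P_z$ we have
\[
i_z^*\ch(T_Y)=\ch(T_X)+\ch(T_\pi)+\ch(T_\pi^\vee)+\dim U,\qquad \ch(T_\pi)=e^{-\zeta}\ch(V)-1 .
\]
Choose a distinguished $D\in\CH^1(Y)$ with the same degree as $\zeta$ on the fibres of $\pi$. Then $i_z^*D=\zeta+\pi_z^*D_z$ for some $D_z\in\CH^1(X)$. Hence
\[
\rho_z(e^D)\rho_z(e^{-D})=c^{-2}\ch(V)\ch(V^\vee).
\]
Apply $c^{-1}\pi_{z*}(-\cdot c_{top}(T_\pi))$ to the formula for $i_z^*\ch(T_Y)$, and sum over the zero-cycle of Proposition \ref{prop:descent}(ii). We obtain
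\[
\ch(T_X)=\rho(\ch T_Y)-2c\;\mu_X\rho^{(2)}(e^D\otimes e^{-D})+2-\dim U .
\]
The right-hand side is distinguished.
\end{proof}

\subsection{Step (iii) -- Cohomological realizations}\label{sec:A3}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\varphi:H^*(K)\to H^*(K_n(A))$ be given by Lemma \ref{lem:coh}. By \eqref{eq:split} and Proposition \ref{prop:Mgood}, $\varphi\otimes\id$ has a distinguished lift
\[
\Psi:\h(M)=\h(K)^\Gamma\otimes\h(J)\longrightarrow\h(K_n(A))^{A[N]}\otimes\h(J).
\]
The products on both sides are distinguished. So $\Psi$ is an isomorphism of algebra objects, by Theorem \ref{thm:std}(i). Since $J$ is isogenous to $A\times\hat A$, the target is $\h(A^{[N]})\otimes\h(\hat A)$ by \eqref{eq:split}. With \eqref{eq:FTV} this gives the first isomorphism.

Now compose the inclusion $\h(K)^\Gamma\otimes\one\to\h(M)$ with $\Psi$ and with the restriction to $0\in J$. We get a morphism of algebra objects
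\[
\psi:\h(K)^\Gamma\to\h(K_n(A))^{A[N]}
\]
with realization $\varphi$. Both motives lie in $\sM$, so $\psi$ is an isomorphism.
\end{proof}

\section{Case (B): Albanese fibres}

In this section $\alpha=0$ and $v=(r,\xi,s)$ satisfies the hypothesis of Theorem \ref{thm:B}. We need a diagram as in \S\ref{sec:descent} that lifts to the cover $K\times J$ of $M$. We obtain it by arranging that this cover is defined by the determinant alone, since modifications at points do not change the determinant. By (M2) and Lemma \ref{lem:bir}, we are free to apply derived equivalences to $v$ and to change the stability condition.

\subsection{Step (i) -- Normalizing the Mukai vector}

\begin{lemma}\label{lem:normal}
We may assume that $N$ divides $r$ and $\xi$, and that $r\geq N^2$.
\end{lemma}

\begin{proof}
Twisting by a divisor $D$ replaces $s$ by $s+\xi D$ modulo $r$. By the hypothesis and the Chinese remainder theorem, we may thus assume that $\gcd(r,s,N)=1$.

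Let $a$ be the product of the prime factors of $N$ that divide $s$, and let $b$ be the product of the others. Take an ample class $L$. Write $a^2b^2L^2/2=xy$ with $x,y$ positive and coprime, $a\mid x$ and $b\mid y$. The vector $w=(x,abL,y)$ is isotropic, and
\[
(v,w)=ab\,\xi L-ry-sx
\]
is prime to $N$. Since $\gcd(x,y)=1$, the moduli space of $w$ is an abelian surface with a universal family. The associated Fourier--Mukai transform takes $v$ to a vector of rank $\pm(v,w)$. So we may assume that $r$ is positive and prime to $N$.

Now twist by a sufficiently positive $D$ with $\xi+rD\in N\cdot\NS(A)$. For the new vector, $N$ divides $\xi$ and $s\geq N^2$. Also $N$ divides $s$, because $rs=\xi^2/2-N$. Mukai's transform to $\hat A$ exchanges $r$ and $s$ and preserves the divisibility of $\xi$.
\end{proof}

Let $M$ be the Gieseker moduli space of such a $v$, for a generic polarization $H$.

\begin{lemma}\label{lem:bundles}
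Every sheaf in $M$ is slope stable and locally free. The pull-back of $\det:M\to\Pic^\xi(A)\simeq\hat A$ by $[N]:\hat A\to\hat A$ is the $\Gamma$-cover $K\times J$ of $M$.
\end{lemma}

\begin{proof}
Write $r=Nr_0$, $\xi=N\xi_0$ and $d_0=\xi_0^2/2$. The equality $v^2=2N$ reads
\[
Nd_0-r_0s=1 .
\]
So $r_0$ and $d_0$ are coprime, and $(r_0,\xi_0)$ is primitive.

Let $E\in M$. As $H$ is generic, the reflexive hulls of the slope stable factors of $E$ have classes $v_i=(l_ir_0,l_i\xi_0,s_i)$. Here $\sum l_i=N$ and $\sum s_i=s+\ell$, where $\ell\geq0$ is the total colength of the factors in their hulls. The integers
\[
e_i=v_i^2/(2l_i)=l_id_0-r_0s_i
\]
are non-negative and add up to $1-r_0\ell$. As $r_0\geq N\geq3$, we get $\ell=0$. If there were two or more factors, some $e_i$ would vanish. Then $r_0$ would divide $l_i<N$, which is impossible. This proves the first assertion.

The group $A\times\hat A$ acts on $M$ by translation and tensor product. The induced isogeny onto $\Alb(M)\simeq A\times\Pic^\xi(A)$ has degree $(\xi^2/2-rs)^4=N^4$, and pulling back by it gives $K\times A\times\hat A$ \cite[\S4]{Y01}. In particular $J=A\times\hat A$. The second component of this isogeny is $(a,\eta)\mapsto\phi_\xi(a)+r\eta$, where $\phi_\xi:A\to\hat A$ is the homomorphism attached to $\xi$. It is divisible by $N$. So the isogeny factors through $\id\times[N]$, which also has degree $N^4$. The two covers therefore coincide.
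\end{proof}

Twist $v$ by a large multiple of $H$. This keeps the conditions of Lemma \ref{lem:normal}. We then have $k:=s-1>0$, and
\[
v'=(r,\xi,1)=v+ku,\qquad u=(0,0,-1),
\]
satisfies the hypotheses of Lemma \ref{lem:ray}. Gieseker semistable sheaves of class $v'$ are stable, since their Euler characteristic is $1$. Let $M'$ be their moduli space.

Let $X\to M$ and $Y\to M'$ be the covers obtained by pulling back the determinant maps by $[N]$. Then $X=K\times J$ by Lemma \ref{lem:bundles}, and $Y$ is good by Proposition \ref{prop:base}.

\subsection{Step (ii) -- Modifications at points}
Put $\h_d(X)=\h_d(K)\otimes\h(J)$. These are the summands of $\h(X)$ cut out by the deck group $\Gamma$.

\begin{prop}\label{prop:module}
After adding a constant to $\tau_X$, the pair $X$ is linear and $\Gamma$ acts by distinguished morphisms. The component $\h_a(X)\otimes\h_b(X)\to\h_c(X)$ of the product is distinguished whenever one of $a,b,c$ equals $1$.
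\end{prop}

\begin{proof}
Let $\bar U=A^{[k]}$, and let $U$ be the locus of reduced subschemes. Define $\tau_U$ by the universal ideal sheaf. Let $P_0$ parametrize the surjections $E\to\cO_Z$ with $E\in M$ and $Z\in U$, up to automorphisms of $\cO_Z$. By Lemma \ref{lem:bundles}, $P_0\to M\times U$ is smooth and projective with fibres $(\mathbf P^{r-1})^k$.

The kernel $E'$ of such a surjection is slope stable of class $v'$. More generally, taking kernels defines a morphism to $M'$ from the relative Quot scheme of quotients of length $k$ over $M$. This morphism is proper. It is a monomorphism, because a family of locally free sheaves is the direct image of its restriction to the complement of a fibrewise finite set, where it agrees with $E'$. So it is a closed embedding. Since $P_0$ is open in the Quot scheme, $P_0\to M'$ is a locally closed embedding.

We have $\det E'=\det E$. Pulling back by $[N]$ thus gives a diagram $X\times U\leftarrow P\to Y$ which satisfies (D1), with $r$ in the role of $c$. Condition (D2) holds because $v'^2=v^2+2kr$. Condition (D3) is again the additivity of $\tau$.

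By Proposition \ref{prop:descent}(i), $X$ is linear after a shift. The group $\Gamma$ preserves $\tau_X$, so it acts by distinguished morphisms. Hence the summands $\h_d(X)$ are standard.

Lemma \ref{lem:gen} applies to $M\times U\leftarrow P_0\to M'$, with $V_l$ the restrictions of $\cE$ to the points of $Z$. The map $\rho_z$ commutes with pull-back to the covers. So the subobject $\mathfrak s$ of Proposition \ref{prop:descent}(iii) contains $\h(M)=\h_1(X)$. This settles the cases $a=1$ and $b=1$. The case $c=1$ follows, since Poincar\'e duality is distinguished and the small diagonal is symmetric.
\end{proof}

The other components vanish for reasons of dimension, with one exception.

\begin{prop}\label{prop:vanish}
If $a,b,c>1$ and $(a,b,c)\neq(2,2,2)$, the component $\h_a(K)\otimes\h_b(K)\to\h_c(K)$ of the product is zero.
\end{prop}

\begin{proof}
We first show that $H(\h_d(K))(N-N/d)$ is effective. By Lemma \ref{lem:coh} we may check this for $K_n(A)$, using \eqref{eq:sectors}. Let $e$ be the greatest common divisor of the lengths of the cycles of $g\in\gS_N$. The components of $(A_0^N)^g$ are indexed by $A[e]$, and $A[N]$ permutes them through $N/e:A[N]\to A[e]$. A translation that preserves a component acts trivially on its cohomology. So a character of order $d$ occurs in the summand of $g$ only if $d\mid e$. In that case $g$ has at most $N/d$ cycles, so $\mathrm{age}(g)\geq N-N/d$.

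By Poincar\'e duality, the component in question is a morphism
\[
\delta:\h_a(K)\otimes\h_b(K)\otimes\h_c(K)\to\one(-2n).
\]
Its source lies in $\sM$, because $\h(K)$ is a summand of $\h(X)$. Suppose that $\frac1a+\frac1b+\frac1c\leq1$. Then the source, twisted by $2N$, has effective realization. Since $2N>2n$, Theorem \ref{thm:std}(iii) gives $\delta=0$.

Otherwise, up to order, $(a,b,c)$ is one of $(2,2,c)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. The morphism $\delta$ is $\Gamma$-invariant. So it vanishes unless three characters of orders $a,b,c$ have trivial product. In that case each of $a,b,c$ divides the least common multiple of the other two. In the list, only $(2,2,2)$ has this property.
\end{proof}

\subsection{Step (iii) -- Cohomological realizations}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $K$, for $K_n(A)$, and for their products with $J$, let $\mu'$ be the product with its component $\h_2\otimes\h_2\to\h_2$ replaced by zero. By Propositions \ref{prop:module} and \ref{prop:vanish}, $\mu'$ is distinguished on $X=K\times J$. It is also distinguished on $K_n(A)\times J$, by \eqref{eq:sectors}. Here $A$ may be taken to be the original surface, as all the surfaces used above are isogenous.

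Let $\varphi:H^*(K)\to H^*(K_n(A))$ be given by Lemma \ref{lem:coh}. By Theorem \ref{thm:std}(i), the distinguished lift
\[
\Psi:\h(K\times J)\to\h(K_n(A)\times J)
\]
of $\varphi\otimes\id$ is equivariant and respects $\mu'$. The same is true of the pull-back $\h(K)\to\h(K\times J)$ and of the restriction to $K_n(A)\times\{0\}$. The composite $\h(K)\to\h(K_n(A))$ has realization $\varphi$, so it is an isomorphism. Together with \eqref{eq:FTV}, this proves (ii).

If $n$ is even, then $N$ is odd and $\h_2=0$. So $\mu'$ is the whole product, and (i) follows.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Suppose that the algebra objects are isomorphic. We get an isomorphism of Hodge structures on $H^2$ which respects the form $x\mapsto\int x^{2n}$ up to a scalar. By Fujiki's relation it multiplies the Beauville--Bogomolov form by a rational number $\lambda$. The two forms are isometric over $\Q$ and have rank $7$. Comparing discriminants shows that $\lambda$ is a square. Rescaling gives a Hodge isometry.

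Conversely, suppose that there is a Hodge isometry. Then the Markman--Mukai lattice of $K$, which is rationally $H^2(K)\oplus\langle2N\rangle$, contains a non-zero isotropic Hodge class. By the lattice criterion for twisted modularity (see \cite{DMMN} and \cite[\S6]{CLZ}), this implies that $K$ is birational to the Albanese fibre of a moduli space of twisted sheaves on some abelian surface $A'$. Theorem \ref{thm:A} and Lemma \ref{lem:bir} give $\h(K)^\Gamma\simeq\h(K_n(A'))^{A'[N]}$ as algebra objects.

Lemma \ref{lem:coh} applies to $K_n(A')$ and $K_n(A)$. Since $H^3(K_n(A))\simeq H^1(A)(-1)^{\oplus2}$, it shows that $A'$ is isogenous to $A$. So both motives are standard, with distinguished products and group actions. The distinguished lift of the isomorphism of that lemma is an equivariant isomorphism of algebra objects $\h(K_n(A'))\simeq\h(K_n(A))$. We conclude by \eqref{eq:FTV}.
\end{proof}

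\begin{proof}[Proof of Corollary \ref{cor:BV}]
(i) Divisor classes and Chern classes of $K$ are $\Gamma$-invariant. Consider the isomorphism $\psi$ of \S\ref{sec:A3}. The classes $c_i(M)=c_i(K)\otimes1$ are distinguished by Proposition \ref{prop:Mgood}. The morphism $\Psi$ and the restriction to $0\in J$ are distinguished. So $\psi(c_i(K))$ is distinguished. Every divisor class on $K_n(A)$ is distinguished too, since it is determined by its cohomology class. Finally, the distinguished cycles on $K_n(A)$ form a subalgebra that injects into cohomology.

(ii) The varieties $A^{[N]}$ and $K_n(A)$ have multiplicative Chow--K\"unneth decompositions \cite[Theorem 7.9]{FTV}, and so does $\hat A$. Transport them by Theorems \ref{thm:A} and \ref{thm:B}(i).
\end{proof}

\end{document}
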